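\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\Om}{\Omega}

\title{On Critical Exponents of Thickness in the Hierarchy of Shell Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We study the $\Gamma$-limits of the nonlinear elastic energy of a shell of thickness $h$ at the scales $h^\beta$, $2<\beta<4$. Lewicka and Pakzad conjectured that the limit can change only at the exponents $2+2/N$, and that it lives on infinitesimal isometries of higher order. We disprove both assertions. (a) For annular shells of revolution with one horizontal parallel we find the $\Gamma$-limit for all $2<\beta<4$. It changes at exactly one exponent, where a quartic line energy appears. (b) Every number in $[3,4)$ occurs as this exponent. It is $17/5$ for the polynomial surface $x_3=(x_1^2+x_2^2-1)^4$. (c) For the convex surface $x_3=(x_1^2+x_2^2)^4$ the limit is the unconstrained linear bending theory for all $2<\beta<4$, although second order isometries are not dense among first order ones. Thus the conjecture fails at every exponent between $2$ and $4$.
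\end{quote}

\section{Introduction and Main Results}

The geometric rigidity inequality of Friesecke, James and M\"uller \cite{FJM02} is the tool by which plate and shell theories are derived from three-dimensional nonlinear elasticity. For plates it produced a hierarchy of theories, indexed by the power of the thickness at which the energy scales \cite{FJM06}. This paper concerns the corresponding hierarchy for shells.

Let $\Om\subset\R^2$ be a disc or an annulus, and let $X:\bar\Om\to\R^3$ be an embedding of class $C^{2,\gamma}$ for some $0<\gamma<1$. The surface $S=X(\Om)$ has unit normal $n$, metric $g$ and area element $dg$. On the shell
$$S_h=\{\,X(x)+htn(x)\mid x\in\Om,\ |t|<1/2\,\}$$
the rigidity inequality
\begin{equation}\label{rig}
\min_{R\in\SO}\|\nabla u-R\|^2_{L^2(S_h)}\le Ch^{-\mu}\|\dist(\nabla u,\SO)\|^2_{L^2(S_h)}
\end{equation}
holds with $\mu=2$ \cite{LMP10}. With a view to limit theories, Chen and Yao \cite{CY25} obtained exponents below $2$ for several classes of clamped shells. They later reached the sharp value $4/3$ for a class of clamped hyperbolic shells and derived membrane $\Gamma$-limits from it \cite{CY26a,CY26b}. We impose no boundary condition, so the shell can bend, and we ask at which powers of the thickness the limit theory changes.

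The energy per unit thickness is
$$E_h(u)=\frac1h\int_{S_h}\mathcal W(\nabla u),\qquad u\in W^{1,2}(S_h,\R^3).$$
The Borel function $\mathcal W$ is frame indifferent, vanishes on $\SO$, is $C^2$ near $\SO$, and satisfies $\mathcal W\ge c\dist^2(\cdot,\SO)$. We take $Q_3=\nabla^2\mathcal W(I)$ isotropic, with Young modulus $Y$ and Poisson ratio $\nu$. Minimizing $Q_3$ over the non-tangential entries gives
$$Q_2(F)=\frac Y{1+\nu}\Big(|F|_g^2+\frac\nu{1-\nu}(\tr_gF)^2\Big)$$
on symmetric tensors of $S$. The minimizer has no transverse shear and has normal strain $-\frac\nu{1-\nu}\tr_gF$. We write $Y_b=Y/(12(1-\nu^2))$.

Put $X_i=\pl_iX$. The linear strain and the linear change of curvature of $U:\Om\to\R^3$ are
$$(LU)_{ij}=\tfrac12(X_i\cdot\pl_jU+X_j\cdot\pl_iU),\qquad (BU)_{ij}=n\cdot(\pl_{ij}U-\Gamma_{ij}^k\pl_kU).$$
The infinitesimal isometries and their bending energy are
$$\V_1=\{\,V\in W^{2,2}(\Om,\R^3)\mid LV=0\,\},\qquad I_b(V)=\frac1{24}\int_\Om Q_2(BV)\,dg.$$
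We call $V$ \emph{trivial} if $V=c_1\times X+c_2$ with constant vectors $c_1,c_2$.

For $2<\beta<4$ and deformations $u_h$ of $S_h$, set
$$\ve=h^{\beta/2-1},\qquad V_h=\frac1\ve\Big(\int_{-1/2}^{1/2}u_h(X+htn)\,dt-X\Big).$$
Let $I_\beta:\V_1\to[0,\infty]$, extended by $+\infty$ to $W^{1,2}$. We say that $h^{-\beta}E_h$ \emph{$\Gamma$-converges} to $I_\beta$ if the following hold as $h\to0$.
\begin{itemize}
\item If $E_h(u_h)\le Ch^\beta$, then, after composing $u_h$ with rigid motions, a subsequence of $V_h$ converges in $W^{1,2}$.
\item If $V_h\to V$ in $W^{1,2}$, then $\liminf h^{-\beta}E_h(u_h)\ge I_\beta(V)$.
\item If $I_\beta(V)<\infty$, there are $u_h$ with $V_h\to V$ in $W^{1,2}$ and $h^{-\beta}E_h(u_h)\to I_\beta(V)$.
\end{itemize}

The limit theory of a general shell is known for $\beta=2$ \cite{FJMM} and for $\beta\ge4$ \cite{LMP10}. For the range in between, Lewicka and Pakzad \cite{LP} conjectured an infinite hierarchy; see also \cite{Lew}. Call $(V_1,\dots,V_N)$ an isometry of order $N$ if $X+\sum_j\ve^jV_j$ preserves the metric up to terms of order $\ve^{N+1}$. The conjecture says that for
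$$2+\frac2N\le\beta<2+\frac2{N-1}$$
the limit is defined on isometries of order $N$. It should equal $I_b(V_1)$ in the open interval, and contain an additional stretching term at the left endpoint. The regularity of the $V_j$ is left open. To cover all the usual choices, set
$$\V_2=\{\,V\in\V_1\mid LW=-\tfrac12\nabla V^T\nabla V\ \text{ for some }W\in W^{1,1}(\Om,\R^3)\,\}.$$
The conjecture contains two assertions.
\begin{itemize}
\item[(C1)] If $2<\beta<4$ and $I_\beta(V)<\infty$, then $V$ lies in the $W^{1,2}$ closure of $\V_2$.
\item[(C2)] $I_\beta$ does not depend on $\beta$ between two consecutive numbers $2+2/N$. In particular it does not depend on $\beta\in(3,4)$.
\end{itemize}
Note that (C2) is independent of how isometries of higher order are defined. The conjecture agrees with the limits found for plates \cite{FJM06} and, under suitable assumptions, for elliptic \cite{LMP11}, developable \cite{HLP} and hyperbolic \cite{Yao} shells.

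\medskip
Our results are the following. Let $(r,\theta)$ be polar coordinates, and consider
\begin{equation}\label{band}
\Om=\{r_-<r<r_+\},\qquad X(x)=(x,f(r)),\qquad P(r):=f'(r)=p(r)\sgn(r-1)|r-1|^\alpha.
\end{equation}
Here $0<r_-<1<r_+$, the number $\alpha\ge1$ is real, and $p$ is smooth and has no zero on $[r_-,r_+]$. For $V\in\V_1$ the function $w(\theta)=V(1,\theta)\cdot e_3$ is smooth, by Lemma \ref{lV}. Define
$$\omega_0(V)=\frac1{4\pi}\int_0^{2\pi}(w''^2-w'^2)\,d\theta,\qquad
\omega_{\pm1}(V)=\frac1{4\pi}\int_0^{2\pi}(w''^2-2w'^2)e^{\mp i\theta}\,d\theta.$$
With $P_0(\xi)=p(1)\sgn(\xi)|\xi|^\alpha$, let
\begin{equation}\label{cell}
c_*=\inf\Big\{\int_\R(Y\eta^2+Y_b\psi'^2)\,d\xi\ \Big|\ \eta,\psi\in W^{1,2}_{\rm loc}(\R),\ \ \eta'+P_0\psi=1\Big\}.
\end{equation}

\begin{thm}\label{t1}
Let $S$ be given by \eqref{band}, and let
$$\beta_*=4-\frac3{\alpha+2}.$$
For every $2<\beta<4$, $h^{-\beta}E_h$ $\Gamma$-converges to the following functional on $\V_1$.

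$(i)$ If $\beta_*<\beta<4$, then $I_\beta=I_b$.

$(ii)$ If $\beta=\beta_*$, then $I_\beta(V)=I_b(V)+\pi c_*\big(\omega_0(V)^2+2|\omega_1(V)|^2\big)$.

$(iii)$ If $2<\beta<\beta_*$, then $I_\beta(V)=0$ for trivial $V$, and $I_\beta(V)=+\infty$ otherwise.

\noindent The space $\V_1$ is infinite dimensional, $\omega_0(V)>0$ for nontrivial $V$, and $\V_2$ consists of the trivial fields. Moreover $0<c_*<\infty$, and $c_*=\pi\sqrt{YY_b}/|p(1)|$ when $\alpha=1$.
\end{thm}

\begin{thm}\label{t2}
Let $S$ be the graph of $|x|^8$ over the unit disc. For every $2<\beta<4$, $h^{-\beta}E_h$ $\Gamma$-converges to $I_b$ on the whole of $\V_1$. However, the condition
\begin{equation}\label{mode2}
\int_0^{2\pi}V(1,\theta)\cdot e_3\,e^{2i\theta}\,d\theta=0
\end{equation}
holds for all $V\in\V_2$ and fails for some $V\in\V_1$.
\end{thm}

The graph of $(|x|^2-1)^{2j}$ has $\alpha=2j-1$. A band around the top circle of a round torus has $\alpha=1$. Hence Theorems \ref{t1} and \ref{t2} give the following at once.

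\begin{thm}\label{t3}
The Lewicka--Pakzad conjecture is false.

$(i)$ For every $\beta_0\in[3,4)$ there is a shell whose $\Gamma$-limits for $\beta<\beta_0$, $\beta=\beta_0$ and $\beta>\beta_0$ are three different functionals. For $\beta_0=4-3/(2j+1)$, $j=1,2,\dots$, its middle surface is the graph of a polynomial. Thus {\rm(C2)} fails.

$(ii)$ {\rm(C1)} fails for every $2<\beta<4$ on the graph of a convex polynomial. It also fails for $3\le\beta<4$ on a band of a round torus, which has no flat points.
\end{thm}

The exponent $\beta_*$ can also be read from \eqref{rig}. It is the energy level at which the shell stops being as soft as a plate. Set
$$C_h(\beta)=h^{-\beta}\sup\Big\{\min_{R\in\SO}\tfrac1h\|\nabla u-R\|^2_{L^2(S_h)}\ \Big|\ \tfrac1h\|\dist(\nabla u,\SO)\|_{L^2(S_h)}^2\le h^\beta\Big\}.$$

\begin{thm}\label{t4}
Let $S$ be given by \eqref{band}. Then $C_h(\beta)$ is comparable to $h^{-2}$ if $\beta_*\le\beta<4$, and $C_h(\beta)=o(h^{-2})$ if $2<\beta<\beta_*$.
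\end{thm}

In both examples the obstruction to continuing an infinitesimal isometry sits on a set of measure zero. In Theorem \ref{t1} it can be paid for in a layer of width $\delta=h^{1/(\alpha+2)}$, at the price $\ve^4\delta^3$. This equals the bending energy $\ve^2h^2$ exactly when $\beta=\beta_*$. In Theorem \ref{t2} it is removed at no cost by solving the full nonlinear equation near the flat point.

Several ingredients have predecessors. The rigidifying effect of a circle of contact with a plane is classical; see Audoly \cite{Aud}, and \cite{AS} for a mechanical discussion. The layer of width $h^{1/3}$ on a torus is known in linear shell theory \cite{Cl,AP}. Second order bendings at flat poles were studied by Sabitov \cite{Sab}. For bar frameworks, Connelly and Servatius \cite{CS} showed that expansions in integer powers can miss true motions. We know of no earlier shell for which the $\Gamma$-limit was shown to change inside $(2,4)$. We do not decide which exponents in $(2,3)$ can be critical.

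Section 2 reduces the problem to the middle surface, and Section 3 treats the linear strain equations. Theorems \ref{t1}, \ref{t2} and \ref{t4} are proved in Section 4.

\section{Reduction Theorems}

In this section $X$ is any embedding as in Section 1, and $2<\beta<4$. Set
$$e_h(U)=\frac1h\Big(LU+\frac\ve2\nabla U^T\nabla U\Big),\qquad
J_h(U;\Om')=\int_{\Om'}\Big(\frac12Q_2(e_h(U))+\frac1{24}Q_2(BU)\Big)dg.$$
We need a comparison of $h^{-\beta}E_h$ with $J_h$ that remains sharp when the energy concentrates. Let $\ell=h|\log h|$, and let $F_\ell$ be the convolution of $F$ with a radial mollifier at scale $\ell$.

\begin{thm}\label{tlow}
Let $E_h(u_h)\le Ch^\beta$. After composing $u_h$ with rigid motions, $V_h$ is bounded in $W^{1,2}$. Whenever $V_h$ is bounded in $W^{1,2}$, the following hold along a subsequence.

$(i)$ $V_h\to V\in\V_1$ in $W^{1,2}$, and $\ve^{-1}(\nabla u_h-I)(X+htn)\to A_0$ in $L^2$, where $A_0(x)$ is skew and $A_0X_i=\pl_iV$.

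$(ii)$ On every smooth $\Om'\subset\subset\Om$ the fields $U_h=(V_h)_\ell$ satisfy
$$U_h\rightharpoonup V\ \text{in }W^{2,2},\qquad LU_h\to0\ \text{in }W^{1,2},\qquad J_h(U_h;\Om')\le h^{-\beta}E_h(u_h)+o(1).$$
\end{thm}

\begin{proof}
{\bf 1.} We use the approximation theorem of \cite{FJM06}, proved for shells in the appendix of \cite{LMP10}. It states that if $h^{-2}E_h(u)$ is small, there is $R\in W^{1,2}(\Om,\SO)$ with
$$\|\nabla u(X+htn)-R\|^2_{L^2(\Om\times(-\frac12,\frac12))}+h^2\|\nabla R\|^2_{L^2(\Om)}\le CE_h(u).$$
Write $\nabla u_h(X+htn)=R(I+\ve hG)$ and $R=I+\ve A$. Since $h^\beta=\ve^2h^2$, both $G$ and $\nabla A$ are bounded in $L^2$. Also
\begin{equation}\label{skew}
A+A^T=-\ve A^TA.
\end{equation}
The field $Z=\ve^{-1}(u_h-\mathrm{id})(X+htn)$ satisfies
\begin{equation}\label{Z}
\pl_iZ=(A+hRG)(X_i+ht\,\pl_in),\qquad \pl_tZ=h(A+hRG)n.
\end{equation}
Put $G^0=\int G\,dt$, $G^1=12\int tG\,dt$ and $F_i=AX_i$. In this proof, error terms are measured in $L^2$ unless stated otherwise. Then
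\begin{equation}\label{dV}
\pl_iV_h=F_i+hRG^0X_i+O(h^2).
\end{equation}
By Poincar\'e's inequality, a rigid motion makes $A$ bounded in $W^{1,2}$ and $\int V_h=0$. Then $V_h$ is bounded in $W^{1,2}$. Conversely, if $V_h$ is bounded, then so are the $F_i$ in $L^2$. So is $A$, because $Rn$ is a fixed multiple of $RX_1\times RX_2$. Now $(i)$ follows from Rellich's theorem, \eqref{skew} and \eqref{dV}.

{\bf 2.} We work on $\Om'$ and use three elementary facts.
\begin{itemize}
\item[(a)] If $F$ is bounded in $L^q$ for every $q<2$, then $\ve F_\ell=o(1)$. Indeed $\|F_\ell\|_2\le C\ell^{1-2/q}\|F\|_q$.
\item[(b)] If $F$ is bounded in $L^2$ and $a$ is continuous, then $h\nabla F_\ell=o(1)$ and $(aF)_\ell=aF_\ell+o(1)$.
\item[(c)] If $F$ is bounded in $W^{1,2}$ and $a\in C^{1,\gamma}$, then $(aF)_\ell-aF_\ell=O(\ell^{1+\gamma})=o(h)$, since the mollifier is even.
\end{itemize}
By \eqref{dV}, (a) and (b),
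\begin{equation}\label{dU}
\pl_iU_h=(F_i)_\ell+h(G^0X_i)_\ell+o(h),\qquad \pl_{ij}U_h=(\pl_jF_i)_\ell+o(1).
\end{equation}
Thus $U_h$ is bounded in $W^{2,2}$. By \eqref{skew} and (a), $(A+A^T)_\ell\to0$ in $W^{1,2}$. It follows that $LU_h\to0$ in $W^{1,2}$, and that
$$(BU_h)_{ij}=(n\cdot(\pl_jA)X_i)_\ell+o(1)=-(X_i\cdot(\pl_jA)n)_\ell+o(1).$$
By \eqref{Z},
$$12\int tZ\,dt=hAn+O(h^2),\qquad 12\int t\,\pl_jZ\,dt=hA\pl_jn+hRG^1X_j+O(h^2).$$
Mollify both relations, differentiate the first, and compare. This gives $(G^1X_j)_\ell=((\pl_jA)n)_\ell+o(1)$. With $G_{\tan}=\sym(X_i\cdot GX_j)$ we obtain
\begin{equation}\label{BG}
BU_h=-(G^1_{\tan})_\ell+o(1).
\end{equation}

Next, \eqref{skew}, \eqref{dU} and (c) give $LU_h=-\frac\ve2(F_i\cdot F_j)_\ell+h(G^0_{\tan})_\ell+o(h)$. The differences $\pl_iU_h-F_i$ and $F_i(\cdot-z)-F_i$, $|z|\le\ell$, are $O(\ell)$ in $L^2$ and bounded in every $L^q$, $q<\infty$. By interpolation and H\"older's inequality,
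$$(F_i\cdot F_j)_\ell-\pl_iU_h\cdot\pl_jU_h=O(\ell^{1-\sigma})\quad\text{for every }\sigma>0.$$
For small $\sigma$ we have $\ve\ell^{1-\sigma}=o(h)$. Hence
\begin{equation}\label{eG}
e_h(U_h)=(G^0_{\tan})_\ell+o(1).
\end{equation}

{\bf 3.} Let $\hat G=G$ where $|G|\le\ve^{-1/2}h^{-1}$, and $\hat G=0$ elsewhere. Taylor's formula and Bessel's inequality in $t$ yield
$$h^{-\beta}E_h(u_h)+o(1)\ge\frac12\iint Q_3(\hat G)\,dt\,dg\ge\int_\Om\Big(\frac12Q_2(\hat G^0_{\tan})+\frac1{24}Q_2(\hat G^1_{\tan})\Big)dg.$$
We have $\|G-\hat G\|_{L^1}\le C\ve^{1/2}h$, so $(G^j-\hat G^j)_\ell=O(\ve^{1/2}h/\ell)=o(1)$ for $j=0,1$. Jensen's inequality, the continuity of $g$, \eqref{BG} and \eqref{eG} complete the proof.
\end{proof}

\begin{thm}\label{tup}
Let $U_h\in C^2(\bar\Om,\R^3)$ satisfy
$$\|U_h\|_{C^1}+\|U_h\|_{W^{2,2}}+\ve\|U_h\|_{C^2}+\|e_h(U_h)\|_{L^2}\le C.$$
Suppose that $F-F_\ell\to0$ in $L^2$ for $F=e_h(U_h)$ and for $F=BU_h$, both extended by zero. Then there are $u_h$ with $V_h-U_h\to0$ in $W^{1,2}$ and $h^{-\beta}E_h(u_h)=J_h(U_h;\Om)+o(1)$.
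\end{thm}

\begin{proof}
Let $\tilde n$ be the unit normal of $\tilde X=X+\ve U_h$. Then $|\nabla\tilde n-\nabla n|\le C\ve(1+|\nabla^2U_h|)\le C$. The second fundamental forms of $\tilde X$ and $X$ differ by $\ve BU_h+O(\ve^2(1+|\nabla^2U_h|))$. Define
$$u_h(X+htn)=\tilde X+\Big(ht+\ve h^2\big(td_0+\tfrac12t^2d_1\big)\Big)\tilde n,$$
where $d_0=-\frac\nu{1-\nu}(\tr_ge_h(U_h))_\ell$ and $d_1=\frac\nu{1-\nu}(\tr_gBU_h)_\ell$. We have
$$\|d_j\|_\infty+\|\nabla d_j\|_2+\ell\|\nabla d_j\|_\infty\le C/\ell.$$
Hence $\nabla u_h\to I$ uniformly, and $V_h-U_h\to0$ in $W^{1,2}$. Up to $o(1)$ in $L^2$, the tensor $(\nabla u_h^T\nabla u_h-I)/(2\ve h)$ has tangential part $e_h(U_h)-tBU_h$, no transverse shear, and normal part $d_0+td_1$. By hypothesis, the normal part is the optimal one up to $o(1)$. Taylor's formula gives the claim.
\end{proof}

\section{Linear Strain Equations on Surfaces of Revolution}

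Let $X=(x,f(r))$ and $P=f'$, with $n$ pointing upwards. We write $U=ae_r+be_\theta+\zeta e_3$ and $\varphi=(b-\pl_\theta a)/r$. From now on the indices $1,2$ of a tensor refer to the frame $e_r,e_\theta$. A subscript $k$ denotes the $k$th Fourier coefficient in $\theta$. The tensor $F=LU$ has components
\begin{equation}\label{L}
F_{11}=\pl_ra+P\pl_r\zeta,\qquad 2F_{12}=\pl_rb-\varphi+\frac Pr\pl_\theta\zeta,\qquad rF_{22}=a+\pl_\theta b.
\end{equation}
For any symmetric tensor set $q[F]=F_{11}+2\pl_\theta F_{12}-\pl_r(rF_{22})$. Substitution in \eqref{L} gives
\begin{align}
P\big(\pl_r\zeta+r^{-1}\pl_\theta^2\zeta\big)&=\pl_\theta\varphi+q[F],\label{id1}\\
r\pl_r\varphi&=P\,\pl_\theta\big(\pl_r\zeta-r^{-1}\zeta\big)+2F_{12}-\pl_\theta F_{11}.\label{id2}
\end{align}
For $|k|\le1$ we have $(\pl_\theta\varphi)_k=k^2(F_{22})_k$. Therefore
\begin{equation}\label{obs}
P\big(\zeta_k'-k^2\zeta_k/r\big)=O_k[F]:=\big(q[F]+k^2F_{22}\big)_k\qquad\text{for }|k|\le1.
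\end{equation}
These identities hold in the sense of distributions when $U\in W^{1,1}$.

Suppose that $P\ne0$ almost everywhere, and let $V\in\V_1$. By rotational symmetry, the partial Fourier sums of its polar components belong to $\V_1$ and converge to $V$ in $W^{2,2}$. For $|k|\le1$, \eqref{obs} shows that $\zeta_k$ is a multiple of $r^{|k|}$. So the sum of these three modes is trivial: after subtracting a trivial field, it is a plane field with zero symmetric gradient. For $|k|\ge2$ the equation $LV=0$ is equivalent to
\begin{equation}\label{modes}
(P\zeta_k')'=\frac{k^2P'}r\zeta_k,\qquad b_k=\frac{P\,(r\zeta_k'-k^2\zeta_k)}{ik(1-k^2)},\qquad a_k=-ikb_k.
\end{equation}
Indeed, by \eqref{L}--\eqref{id2} these relations say that the $k$th coefficients of $F_{22}$, $F_{11}+2ikF_{12}$ and $2F_{12}-ikF_{11}$ vanish.

In the rest of this section $S$ is given by \eqref{band}.

\begin{lem}\label{lV}
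For each $|k|\ge2$, \eqref{modes} has exactly one $W^{2,2}$ solution with $\zeta_k(1)=1$, and this solution is $C^2$ on $[r_-,r_+]$. Every $V\in\V_1$ is $C^2$ near $r=1$, the coefficients $w_k=\zeta_k(1)$ decay exponentially, and
\begin{equation}\label{om}
O_k\big[-\tfrac12\nabla V^T\nabla V\big](1)=\omega_k(V)\qquad\text{for }|k|\le1.
\end{equation}
If $V$ is nontrivial, then $\omega_0(V)>0$ and $V\notin\V_2$.
\end{lem}

\begin{proof}
{\bf 1.} For $\zeta_k\in C^1$, the first equation in \eqref{modes} is the Volterra equation
\begin{equation}\label{volt}
\zeta_k'(r)=\frac{k^2}{P(r)}\int_1^r\frac{P'(s)}s\,\zeta_k(s)\,ds.
\end{equation}
Let $y=r-1$, with $|y|\le y_0$ small. Then $|P'(s)/P(r)|$ is comparable to $|s-1|^{\alpha-1}|y|^{-\alpha}$, and the quotient is positive when $y>0$. Iteration gives a unique solution $\Phi_k=\sum_mk^{2m}z_m$ with $\Phi_k(1)=1$. By induction,
$$|z_m|\le\frac{(C|y|)^m}{(m!)^2},\qquad\text{and}\qquad z_m\ge\frac{(cy)^m}{(m!)^2}\quad\text{for }y>0.$$
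Thus $|\Phi_k|\le e^{C|k|\sqrt{|y|}}$, and $\Phi_k\ge\cosh(ck\sqrt y)$ for $y>0$. From \eqref{volt} we get $\Phi_k'(1)=k^2$ and
$$\Phi_k''=\frac{k^2P'}{P^2}\int_1^rP(s)\,(\Phi_k/s)'\,ds.$$
This is continuous at $r=1$. So $\Phi_k\in C^2$, and its first two derivatives obey the same upper bound up to a factor $Ck^4$. The same is true of $a_k$ and $b_k$, because $a_k'=-P\zeta_k'$. Away from $r=1$ the equation is regular.

For $V\in\V_1$ we have $\zeta_k=w_k\Phi_k$. The lower bound on $[y_0/2,y_0]$ gives $|w_k|\le Ce^{-c|k|}$. The upper bound then shows that the Fourier series of $V$ converges in $C^2$ near $r=1$.

{\bf 2.} On $r=1$ we have $\pl_r\zeta=-w''$. There also $\nabla\varphi=0$, by \eqref{id1} and \eqref{id2}, and $\pl_rV=\varphi e_\theta+\pl_r\zeta\,e_3$. Everywhere $\pl_\theta V=-r\varphi e_r+\pl_\theta\zeta\,e_3$. For $F=-\frac12\nabla V^T\nabla V$ we obtain, on $r=1$,
$$q[F]=-\tfrac12(\pl_r\zeta)^2-w''\pl_r\zeta-\tfrac12w'^2=\tfrac12(w''^2-w'^2),\qquad F_{22}=-\tfrac12(\varphi^2+w'^2).$$
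This proves \eqref{om}. Since $\omega_0=\frac12\sum k^2(k^2-1)|w_k|^2$, we have $\omega_0>0$ unless $V$ is trivial.

Finally let $LW=F$. By \eqref{obs}, the angular mean of $\pl_rW\cdot e_3$ is $(\omega_0+o(1))/P(r)$ as $r\to1$. This is not integrable if $\omega_0\neq0$.
\end{proof}

Call a pair $(\eta,\psi)$ in \eqref{cell} \emph{regular} if both functions are smooth and odd, $\eta$ has compact support, and $\psi=0$ near $0$.

\begin{lem}\label{lcell}
The infimum $c_*$ is positive and finite, and it is unchanged if only regular pairs are admitted. If $\alpha=1$, then $c_*=\pi\sqrt{YY_b}/|p(1)|$.
\end{lem}

\begin{proof}
Regular pairs exist and have finite energy. Let $\Theta\in C_c^\infty$ be even with integral $1$. Then $M=\int_{-\infty}^\xi P_0\Theta$ has compact support, and the constraint gives $1=-\int(\eta\Theta'+M\psi')$. Hence $c_*>0$.

Take a pair of finite energy. Its odd part satisfies the constraint and has no larger energy, so assume the pair is odd. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is an even cutoff with $\chi=1$ on $[-1,1]$ and support in $[-2,2]$. Replace $\eta$ by $\chi_R\eta$, and $\psi$ by $\psi_R=(1-(\chi_R\eta)')/P_0$. With $\phi=\eta'/P_0=1/P_0-\psi$,
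$$(\psi_R-\psi)'=(1-\chi_R)\phi'-2\chi_R'\phi-(\chi_R'/P_0)'\eta.$$
The mean of $\phi$ against a smooth bump on $(R,2R)$ is $O(R^{-\alpha-3/2})$, by an integration by parts. So Poincar\'e's inequality gives $R^{-1}\|\phi\|_{L^2(R,2R)}\to0$, and the energies converge.

We may thus assume that $\eta$ has compact support. Since $\psi(0)=0$, we can approximate $\psi$ in $W^{1,2}$ by smooth odd functions $\psi_m$ that vanish near $0$ and equal $1/P_0$ outside a fixed interval. Adding a small multiple of a fixed odd bump, we arrange that $\int_0^\infty P_0(\psi_m-\psi)=0$. With $\eta_m=\int_0^\xi(1-P_0\psi_m)$, the pairs $(\eta_m,\psi_m)$ are regular and their energies converge.

Let $\alpha=1$ and $p=p(1)$. The Fourier transform of a regular pair satisfies $ip\,\pl_s\hat\psi=2\pi\delta_0-is\hat\eta$. Since $\hat\psi$ is odd, $|\hat\psi(0+)|=\pi/|p|$. The energy equals
$$\frac1\pi\int_0^\infty\Big(\frac{Yp^2}{s^2}|\pl_s\hat\psi|^2+Y_bs^2|\hat\psi|^2\Big)ds\ \ge\ \frac{|p|\sqrt{YY_b}}\pi|\hat\psi(0+)|^2=\frac{\pi\sqrt{YY_b}}{|p|}.$$
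Equality holds for the admissible pair with $\hat\psi=\frac\pi{ip}\sgn(s)\exp\big(-\sqrt{Y_b/Y}\,|s|^3/(3|p|)\big)$.
\end{proof}

We now solve $LW=F$ up to an error in a thin layer. Fix a regular pair, and fix $\chi\in C_c^\infty(\R)$ equal to $1$ on an interval containing the support of $\eta$. For small $\delta>0$ set
$$\xi=\frac{r-1}\delta,\qquad d=\delta+|r-1|,\qquad \K q=\chi(\xi)\int_1^r\eta'\Big(\frac{s-1}\delta\Big)q(s,\theta)\,ds.$$
Since $\eta'=1$ near $0$, the function $q-\pl_r\K q$ vanishes for $|r-1|\le c\delta$. A field has \emph{degree} $N$ if its polar components are trigonometric polynomials in $\theta$ of degree at most $N$. Put
$$\|U\|_*=\sup\big(|U|+|\pl_rU|+d|\pl_r^2U|\big),\qquad \|F\|_{**}=\sup\big(|F|+|q[F]|+d|\pl_rF|+d|\pl_rq[F]|\big).$$
The $22$ component of $\nabla U^T\nabla\tilde U$ contains no $r$-derivative. Hence, for fields of degree $N$,
\begin{equation}\label{prod}
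\|\sym(\nabla U^T\nabla\tilde U)\|_{**}\le C_N\|U\|_*\|\tilde U\|_*.
\end{equation}

\begin{lem}\label{lT}
Let $F$ have degree $N$, with $F$ and $q[F]$ of class $C^1$. There is a $C^2$ field $T_\delta F=ae_r+be_\theta+\zeta e_3$ of degree $N$ such that, with $q=\pl_\theta\varphi+q[F]$,
\begin{gather}
LT_\delta F=F+\frac{\K q}r\,e_\theta\otimes e_\theta,\qquad q(1,\theta)=\sum_{|k|\le1}O_k[F](1)e^{ik\theta},\label{T1}\\
\pl_r\zeta=-\frac{\pl_\theta^2\zeta}r+\frac{q-\pl_r\K q}P.\label{T2}
\end{gather}
With $C$ independent of $\delta$ and $F$,
\begin{equation}\label{T3}
\|T_\delta F\|_*+|\pl_r^2a|+|\pl_r^2b|\le C\delta^{-\alpha}\|F\|_{**},\qquad |q|+|\pl_r\varphi|\le C(d/\delta)^\alpha\|F\|_{**}.
\end{equation}
\end{lem}

\begin{proof}
Solve \eqref{T2} together with the first two equations of \eqref{L}. This is a linear Volterra system with continuous coefficients for finitely many functions of $r$. At $r=1$ prescribe
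$$\zeta=0,\qquad a+\pl_\theta b=F_{22},\qquad b_k=0\ \ (|k|\le1),\qquad q_k=0\ \ (|k|\ge2).$$
These conditions determine $a_k(1)$ and $b_k(1)$, and they give the second relation in \eqref{T1}. By \eqref{id1} and \eqref{T2}, the functions $r(LT_\delta F-F)_{22}$ and $\K q$ have the same $r$-derivative. Both vanish at $r=1$, which proves the first relation.

Let $\|F\|_{**}=1$. Let $\bar\zeta(r)$ and $\bar q(r)$ be the maxima of $|\zeta|$ and $|q|$ over all radii between $1$ and $r$, and set $\Sigma=\bar\zeta+d^{-\alpha}\bar q$. We have $|P|\le Cd^\alpha$, and $|P|\ge cd^\alpha$ wherever $q\ne\pl_r\K q$. Thus \eqref{T2} and \eqref{id2} give
$$|\pl_r\zeta|\le C\Sigma,\qquad|\pl_r\varphi|\le C(1+d^\alpha\Sigma).$$
Since $d$ increases with $|r-1|$, integration yields $\Sigma\le C\delta^{-\alpha}+C|\int_1^r\Sigma|$. By Gronwall's inequality, $\Sigma\le C\delta^{-\alpha}$. This gives the second estimate in \eqref{T3}, and $|\pl_rq|\le C(d/\delta)^\alpha/d$. Differentiating \eqref{T2} gives $d|\pl_r^2\zeta|\le C\delta^{-\alpha}$. The bounds on $a$ and $b$ follow from \eqref{L}, because $\alpha\ge1$.
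\end{proof}

\section{Proofs of Main Results}

The quantity $O_j[\nabla U^T\nabla U]$ on a circle is not continuous under weak convergence in $W^{2,2}$. The next lemma restores continuity for almost isometric displacements.

\begin{lem}\label{lweak}
Let $S$ be given by \eqref{band}, let $\Om'\subset\Om$ be an annulus around $r=1$, and let $\delta=\delta(h)\to0$. Let $U_h$ be smooth, with $U_h\rightharpoonup V\in\V_1$ in $W^{2,2}(\Om')$ and $LU_h\to0$ in $W^{1,2}(\Om')$. Suppose that
\begin{equation}\label{almost}
LU_h+\tfrac12\delta^{\alpha+1/2}\,\nabla U_h^T\nabla U_h=\delta^{\alpha+2}\,\tilde e,\qquad\|\tilde e\|_{L^2(\Om')}\le C.
\end{equation}
Then for $|j|\le1$, in the sense of distributions in $\xi\in\R$,
$$O_j\big[-\tfrac12\nabla U_h^T\nabla U_h\big](1+\delta\xi)\to\omega_j(V).$$
\end{lem}

\begin{proof}
{\bf 1.} By compactness of the trace, $\nabla U_h(r,\cdot)\to\nabla V(r,\cdot)$ in $L^2(0,2\pi)$, uniformly in $r$. In view of \eqref{om}, only the term $\pl_r|\pl_\theta U_h|^2$ needs attention.

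Let $\Theta\in C_c^\infty(-R,R)$ and $\Theta_\delta(r)=\delta^{-1}\Theta((r-1)/\delta)$. For each Cartesian component $v$ of $U_h$ we must pass to the limit in $\sum_kt_k$, where
$$t_k=k(k-j)\int\Theta_\delta\,(v_k\bar v_{k-j})'\,dr.$$
Each $v_k$ converges in $C^1$, and $V$ is $C^2$ near $r=1$. So it suffices to prove
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{h\to0}\sum_{|k|>K}|t_k|=0.
\end{equation}

Fix a small $\rho>0$ and set
$$N_k^2=\int_{|r-1|<\rho}\big(|v_k''|^2+k^4|v_k|^2\big)dr,\qquad s_k=|k|^{3/2}\sup_{|r-1|\le R\delta}|v_k|.$$
For $|k|\ge1/\rho$, the one-dimensional Sobolev inequality gives
\begin{equation}\label{sob}
s_k+|k|^{1/2}\sup_{|r-1|<\rho}|v_k'|\le CN_k,\qquad\text{and so}\qquad|t_k|\le C(s_kN_{k-j}+s_{k-j}N_k)
\end{equation}
when $|k|>1+1/\rho$. The constant does not depend on $\rho$.

{\bf 2.} Let $v$ be a horizontal component. The symmetric gradient of the horizontal part of $U_h$ is $LU_h-\sym(\nabla f\otimes\nabla\zeta)$. Second derivatives of a plane field are linear combinations of first derivatives of its symmetric gradient. Hence
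$$|\nabla^2v|\le C\big(|\nabla LU_h|+|P||\nabla^2\zeta|+|\nabla\zeta|\big).$$
It follows that $\sum N_k^2\le C\rho+o(1)$. Since $\rho$ is arbitrary, \eqref{sob} gives \eqref{tail}.

{\bf 3.} Let $v=\zeta$, and keep $\rho$ fixed, so that $\sum N_k^2\le C$. Let $M$ be large. An integration by parts gives $|t_k|\le C(\delta k)^{-2}N_kN_{k-j}$. Hence
\begin{equation}\label{high}
\sum_{|k|>M/\delta}|t_k|\le CM^{-2}.
\end{equation}
For the remaining frequencies, apply $\curl\curl$ to \eqref{almost}. We obtain
\begin{equation}\label{gauss}
\frac1r\Big(\pl_r(P\pl_r\zeta)+\frac{P'}r\pl_\theta^2\zeta\Big)=-\delta^{\alpha+2}\curl\curl\tilde e-\delta^{\alpha+1/2}\sum_{i=1}^3\det\nabla^2(U_h\cdot e_i).
\end{equation}
The sum of determinants is bounded in $L^1$.

Let $0<\sigma<1$ and $|\xi_0|\le R$. Choose an interval of length $\sigma$ that lies within distance $3\sigma$ of $\xi_0$ and at distance at least $\sigma$ from $0$. Let $\phi\ge0$ be a rescaled standard bump on it. Test \eqref{gauss} with $\phi(\xi)e^{-ik\theta}$, where $1/\rho\le|k|\le2M/\delta$. The Hessian of this test function is at most $C_{\sigma,M}\delta^{-2}$. The weight $\phi P'/r$ has one sign, and its integral in $r$ has modulus at least $c_\sigma\delta^\alpha$. The mean $\langle\zeta_k\rangle$ of $\zeta_k$ with respect to this weight therefore satisfies
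$$k^2|\langle\zeta_k\rangle|\le C_{\sigma,M}\,\varkappa_k,\qquad \varkappa_k=\sup_{|r-1|<\rho}|\zeta_k'|+\delta^{1/2}\big(1+\|\tilde e_k\|_{L^2}\big).$$
The sum of $\varkappa_k^2$ over these $k$ is at most $C_M$. Also $|\zeta_k(1+\delta\xi_0)-\langle\zeta_k\rangle|\le3\sigma\delta\sup|\zeta_k'|$. By \eqref{sob},
$$s_k\le C\sigma MN_k+C_{\sigma,M}|k|^{-1/2}\varkappa_k.$$
With \eqref{sob} and \eqref{high}, the sum in \eqref{tail} is at most $CM^{-2}+C\sigma M+C_{\sigma,M}K^{-1/2}$. Choose $M$, then $\sigma$, then $K$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
The assertions on $\V_1$, $\V_2$, $\omega_0$ and $c_*$ follow from Lemmas \ref{lV} and \ref{lcell}. Compactness follows from Theorem \ref{tlow}.

\medskip
{\bf 1. Lower bounds.} Let $V_h\to V$. We may pass to a subsequence along which $h^{-\beta}E_h(u_h)$ converges to a finite limit. Take $U_h$ from Theorem \ref{tlow} on an annulus $\Om'\subset\subset\Om$ containing $r=1$. Weak lower semicontinuity and $\Om'\uparrow\Om$ give the lower bound $I_b(V)$. This suffices for $(i)$.

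Let $\beta\le\beta_*$, and define $\delta$ by $\ve=\delta^{\alpha+1/2}$. Then \eqref{almost} holds with $\tilde e=h\delta^{-\alpha-2}e_h(U_h)$. The factor $h\delta^{-\alpha-2}$ equals $1$ if $\beta=\beta_*$, and tends to $0$ if $\beta<\beta_*$.

Along a subsequence, the fields $\delta^{1/2}\tilde e(1+\delta\xi,\theta)$ and $\delta^{1/2}BU_h(1+\delta\xi,\theta)$ converge weakly in $L^2_{\rm loc}$. Their limits $e^\infty$ and $B^\infty$ belong to $L^2(\R\times(0,2\pi))$. Since $\nabla U_h$ is bounded in $L^2$ on each circle, $\delta^{1/2}\nabla U_h(1+\delta\xi,\theta)$ and its $\theta$-derivative tend to zero as distributions. Also $n\to e_3$ in the layer. Consequently
$$B^\infty=\mathsf b\,e_r\otimes e_r,\qquad\text{where}\quad\delta^{1/2}\pl_r^2\zeta(1+\delta\xi,\theta)\rightharpoonup\mathsf b.$$

For $|k|\le1$ put $\psi_{k,h}(\xi)=\delta^{-1/2}(\zeta_k'-k^2\zeta_k/r)(1+\delta\xi)$ and $\eta_k=(e_{22}^\infty)_k$. Then $\psi_{k,h}'\rightharpoonup\mathsf b_k$ in $L^2_{\rm loc}$. Insert \eqref{almost} in \eqref{obs} and divide by $\ve$. By Lemma \ref{lweak},
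$$\delta^{-\alpha}P(1+\delta\xi)\,\psi_{k,h}=O_k\big[-\tfrac12\nabla U_h^T\nabla U_h\big]+\delta^{3/2}O_k[\tilde e]\ \longrightarrow\ \omega_k(V)-\eta_k'$$
as distributions. Testing with one function $\Theta$ such that $\int P_0\Theta\ne0$ shows that $\psi_{k,h}(0)$ is bounded. So a subsequence converges locally uniformly to some $\psi_k$, and
\begin{equation}\label{layer}
\eta_k'+P_0\psi_k=\omega_k(V),\qquad \psi_k'=\mathsf b_k.
\end{equation}

If $\beta<\beta_*$, then $\eta_0=0$. Evaluating \eqref{layer} at $\xi=0$ gives $\omega_0(V)=0$, so $V$ is trivial. This is the lower bound in $(iii)$.

Let $\beta=\beta_*$. Split $\Om'$ into $\{|r-1|<R\delta\}$ and its complement. The product of $BU_h$ with the indicator of the complement converges weakly to $BV$. On $r=1$ the metric $g$ is Euclidean, and there $Q_2(F)\ge YF_{22}^2$ and $Q_2(e_r\otimes e_r)=12Y_b$. Letting $h\to0$, then $R\to\infty$ and $\Om'\uparrow\Om$, we find
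\begin{align*}
\liminf h^{-\beta}E_h(u_h)&\ge I_b(V)+\frac12\iint\big(Y(e^\infty_{22})^2+Y_b\mathsf b^2\big)\,d\xi\,d\theta\\
&\ge I_b(V)+\pi\sum_{|k|\le1}\int\big(Y|\eta_k|^2+Y_b|\psi_k'|^2\big)d\xi.
\end{align*}
If $\omega_k\ne0$, the real part of $(\eta_k,\psi_k)/\omega_k$ is admissible in \eqref{cell}. So the $k$th integral is at least $c_*|\omega_k|^2$. This is the lower bound in $(ii)$.

\medskip
{\bf 2. Upper bounds.} For $(iii)$, rigid motions are a recovery sequence. Let $\beta\ge\beta_*$. By Lemma \ref{lV}, $I_b$ and the $\omega_k$ converge along the partial Fourier sums of $V$. By a diagonal argument, we may assume that $V$ has finite degree, and hence is $C^2$ on $\bar\Om$.

Fix a regular pair, and set
$$\delta=h^{1/(\alpha+2)},\qquad\lambda=\ve\delta^{-\alpha}=\delta^{1/2}h^{(\beta-\beta_*)/2}\le\delta^{1/2}.$$
Starting from $W^{(1)}=V$, define for $2\le j\le5$
$$F^{(j)}=-\frac12\sum_{i+i'=j}(\nabla W^{(i)})^T\nabla W^{(i')},\qquad W^{(j)}=T_\delta F^{(j)}.$$
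Let $q^{(j)}$ be the function $q$ of Lemma \ref{lT} for $F^{(j)}$, and put $U_h=\sum_{j=1}^5\ve^{j-1}W^{(j)}$. By \eqref{prod}, \eqref{T3} and induction,
$$\ve^{j-1}\|W^{(j)}\|_*\le C\lambda^{j-1},\qquad \ve^{j-1}|\K q^{(j)}|\le Ch\,\lambda^{j-1}\delta^{-1}.$$
By \eqref{T1},
$$e_h(U_h)=\sum_{j=2}^5\frac{\ve^{j-1}\K q^{(j)}}{rh}\,e_\theta\otimes e_\theta+O(\ve\lambda^4/h).$$
The remainder is uniformly $O(\lambda^5\delta^{-2})=O(\delta^{1/2})$.

The support of $\K q^{(j)}$ has width $O(\delta)$, and $\|1/d\|_{L^2}\le C\delta^{-1/2}$. Hence, for $j\ge2$, the contribution of $W^{(j)}$ to $e_h(U_h)$ in $L^2$ and to $U_h$ in $W^{2,2}$ is $O(\lambda^{j-1}\delta^{-1/2})$. Moreover $U_h\to V$ in $C^1$, and $\|U_h\|_{C^2}\le C\delta^{-1/2}$.

If $\beta>\beta_*$, all these contributions tend to zero. Then $e_h(U_h)\to0$ and $BU_h\to BV$ in $L^2$. Theorem \ref{tup} proves $(i)$.

Let $\beta=\beta_*$, so that $\lambda=\delta^{1/2}$. Only $j=2$ survives. Put $\omega(\theta)=\sum_{|k|\le1}\omega_k(V)e^{ik\theta}$. The function $q[F^{(2)}]$ is $C^1$ and independent of $h$. By \eqref{om}, \eqref{T1} and \eqref{T3}, on bounded sets of $\xi$ we have
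$$q^{(2)}=\omega+O(\delta),\qquad\pl_\xi q^{(2)}=O(\delta),\qquad\K q^{(2)}=\delta\eta\omega+O(\delta^2).$$
Let $\zeta=W^{(2)}\cdot e_3$. Differentiating \eqref{T2} and using $1-\eta'=P_0\psi$, we get
$$\delta^{\alpha+1}\pl_r^2\zeta(1+\delta\xi,\theta)\to\psi'(\xi)\omega(\theta)$$
pointwise. By \eqref{T3} the left side is bounded by $C/(1+|\xi|)$. The remaining first and second derivatives of $\ve W^{(2)}$ in polar coordinates are $O(\lambda)$.

Finally add to $U_h$ the field $-\nu h\delta^{1/2}\omega(\theta)\big(\int_0^\xi\eta\big)e_r$, which tends to zero in $C^2$. It supplies the Poisson contraction. By dominated convergence, with errors in $L^2(\Om)$,
\begin{align*}
e_h(U_h)&=\delta^{-1/2}\eta(\xi)\omega(\theta)\,(e_\theta\otimes e_\theta-\nu e_r\otimes e_r)+o(1),\\
BU_h&=BV+\delta^{-1/2}\psi'(\xi)\omega(\theta)\,e_r\otimes e_r+o(1).
\end{align*}
Since $\ell/\delta\to0$, Theorem \ref{tup} applies. The layer terms converge weakly to zero, and $Q_2(e_\theta\otimes e_\theta-\nu e_r\otimes e_r)=Y$ on $r=1$. Therefore
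$$h^{-\beta}E_h(u_h)\to I_b(V)+\frac12\int_0^{2\pi}\omega^2\,d\theta\int_\R(Y\eta^2+Y_b\psi'^2)\,d\xi.$$
Lemma \ref{lcell} and another diagonal argument prove $(ii)$. \hfill$\Box$

\medskip
We turn to the convex cap. Now $\Om$ is the unit disc, and $\Om_r$ is the disc of radius $r$. Let
$$\tilde f=(|x|^2+\ve^2h^2)^4.$$
Denote by $\tilde g$, $D$ and $\kappa>0$ the metric, the covariant derivative and the Gaussian curvature of the graph of $\tilde f$. With $\bar r=r+\ve h$, the matrix $D^2\tilde f$ is comparable to $\bar r^6I$, and $\kappa$ is comparable to $\bar r^{12}$. Moreover $|\nabla^j\kappa|\le C_j\bar r^{12-j}$, and the Christoffel symbols are $O(\bar r^{13})$.

We recall Darboux's equation \cite{HH}. If $|Dz|<1$, the metric $\tilde g-dz^2$ is flat if and only if
\begin{equation}\label{darb}
\det D^2z=\kappa\,(1-|Dz|^2)\det\tilde g.
\end{equation}
In that case $\tilde g-dz^2=\nabla\Psi^T\nabla\Psi$ for some $\Psi:\bar\Om\to\R^2$. The map $(\Psi,z)$ is then an isometric immersion of $\tilde g$, with second fundamental form $\Pi=D^2z/\sqrt{1-|Dz|^2}$. The function $\tilde f$ itself solves \eqref{darb}.

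\begin{lem}\label{ldarb}
Let $w$ be a smooth function on $\pl\Om$. There are $\tau\in(0,1)$ and $C$ such that, for small $h$, \eqref{darb} has a smooth solution $z=\tilde f+\phi$ with $\phi=\ve w$ on $\pl\Om$ and
$$|\phi|+|\nabla\phi|\le C\ve,\qquad|\nabla^2\phi|\le C\ve\,r^{\tau-1}.$$
Moreover $|\nabla^2\phi|\le C$, and $\phi/\ve$ is precompact in $W^{2,2}(\Om)$ as $h\to0$.
\end{lem}

\begin{proof}
Let $\rho$ be small, with $\rho^7\le\ve\le\rho$. Its value is fixed in Step 3, and the constants below do not depend on it. Let $c_0>0$ be so small that $|\nabla\phi|\le c_0$ keeps $|Dz|$ uniformly below $1$. Consider a smooth solution with $D^2z>0$ and boundary values $\phi=tw$, $0\le t\le\ve$, such that
\begin{equation}\label{boot}
|\nabla\phi|\le c_0\ \text{ in }\Om,\qquad|\nabla^2\phi|\le r^6\ \text{ for }r\ge\rho.
\end{equation}
We show that these bounds improve themselves.

{\bf 1. The core.} We localize a maximum principle of the kind used by Guan and Li \cite{GL}. With $H=\tr_{\tilde g}\Pi$, the Gauss and Codazzi equations give
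$$\langle H\tilde g-\Pi,D^2H\rangle=\Delta\kappa+|D\Pi|^2-|DH|^2+\kappa(H^2-4\kappa)\ge\Delta\kappa-|DH|^2.$$
Let $\chi=|x|^2/(16\rho^2)$. At an interior maximum point of $He^\chi$ in $\Om_\rho$,
$$DH=-HD\chi,\qquad D^2H\le H(D\chi\otimes D\chi-D^2\chi).$$
There $|D\chi|^2\le1/(64\rho^2)$ and $D^2\chi\ge\tilde g/(9\rho^2)$. The tensor $H\tilde g-\Pi$ is positive and has trace $H$. It follows that $H^2\le C\rho^2|\Delta\kappa|\le C\rho^{12}$ at this point. On $\pl\Om_\rho$ the bound $H\le C\rho^6$ follows from \eqref{boot}. Hence
\begin{equation}\label{core}
|D^2z|+|\nabla^2\phi|\le C\rho^6\quad\text{in }\Om_\rho.
\end{equation}
By \eqref{darb}, \eqref{boot} and \eqref{core}, the matrix $D^2z$ is comparable to $r^6I$ for $r\ge\rho/4$.

{\bf 2. Decay.} Subtracting the equations for $z$ and $\tilde f$ gives
\begin{equation}\label{lin}
\tfrac12\cof(D^2z+D^2\tilde f):D^2\phi=-\kappa\det\tilde g\,\langle Dz+D\tilde f,D\phi\rangle.
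\end{equation}
By the maximum principle, $|\phi|\le C\ve$. After division by $r^6$, equation \eqref{lin} is uniformly elliptic with bounded coefficients on $r\ge\rho/4$.

We use the interior and boundary $C^{2,\gamma}$ estimates for uniformly elliptic concave equations \cite[Chapter 17]{GT}. Apply them to \eqref{darb} on discs of radius comparable to $r$, after subtracting an affine function from $z$ and rescaling by $r^{-8}$. They show that the coefficients of the divided equation are uniformly H\"older continuous at scale $r$ for $r\ge\rho/2$.

Put $\Lambda=\ve+\|\nabla\phi\|_\infty$. Schauder's estimates for $\phi$, and for $\phi$ minus an affine function, give
\begin{gather}
\|\phi\|_{C^{2,\gamma}(\{r\ge r_1\})}\le C(r_1)\,\ve\quad\text{for each fixed }r_1>0,\label{sch1}\\
|\nabla^2\phi(x)|\le Cr^{-1}\|\nabla^2\phi\|_{L^2(\Om_{2r}\setminus\Om_{r/2})}+C\Lambda\quad\text{for }\rho\le r=|x|\le1/2.\label{sch2}
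\end{gather}

For a large constant $C_1$ let $\Xi=C_1\Lambda^2-\det\nabla^2\phi$. Uniform ellipticity in two variables implies
$$\Xi\ge c(|\nabla^2\phi|^2+\Lambda^2)\quad\text{for }r\ge\rho/4.$$
We also have $\Xi\ge0$ in $\Om_\rho$. To see this, note that positive $2\times2$ matrices satisfy $\det(M-N)\le(\sqrt{\det M}-\sqrt{\det N})^2$. So \eqref{darb} gives $\det D^2\phi\le C\Lambda^2$. By \eqref{core}, $\det\nabla^2\phi$ differs from $\det D^2\phi$ by at most $C\rho^{19}\Lambda\le C\Lambda^2$.

Let $J(r)=\int_{\Om_r}\Xi$. Stokes' formula and Wirtinger's inequality give
$$\Big|\int_{\Om_r}\det\nabla^2\phi\Big|\le Cr\int_{\pl\Om_r}|\nabla^2\phi|^2.$$
Thus $J\le CrJ'$ for $r\ge\rho/4$. Also $J(1)\le C\Lambda^2$, by \eqref{sch1}. So $J(r)\le C\Lambda^2r^{2\tau}$ for $r\ge\rho/4$, with some $\tau\in(0,1)$ independent of $\rho$. By \eqref{sch1} and \eqref{sch2},
$$|\nabla^2\phi|\le C\Lambda r^{\tau-1}\quad\text{for }r\ge\rho.$$
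Integrating along radii and using \eqref{core}, we get $\Lambda\le C(r_1)\ve+C\Lambda r_1^\tau+C\rho^7$. Fixing $r_1$ small gives $\Lambda\le C\ve$.

{\bf 3. Continuity.} Choose $\rho$ by $\rho^{7-\tau/2}=\ve$. Then $|\nabla^2\phi|\le C\rho^{\tau/2}r^6$ for $r\ge\rho$. So both inequalities in \eqref{boot} are strict when $h$ is small.

Consider the set of $t\in[0,\ve]$ for which a solution as above exists. It contains $0$. It is open, because the linearized Dirichlet problem is elliptic and has no term of order zero. It is closed, because for fixed $h$ we have $\kappa>0$, so that \eqref{boot} and \eqref{core} give uniform ellipticity and uniform estimates of all orders. Hence the set contains $\ve$.

In $\Om_\rho$ we have $|\nabla^2\phi|\le C\rho^6\le C\ve r^{\tau-1}$. Thus the stated bounds hold on all of $\Om$. Precompactness follows from \eqref{sch1}, since $r^{\tau-1}\in L^2(\Om)$.
\end{proof}

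\noindent{\bf Proof of Theorem \ref{t2}.}
{\bf 1.} Here $P=8r^7$. By \eqref{modes}, the elements of $\V_1$ have
$$\zeta_k=w_kr^{m_k},\qquad m_k=\sqrt{9+7k^2}-3,$$
since the other solution is unbounded. For $|k|\ge2$, the coefficients $a_k$ and $b_k$ are multiples of $w_kr^{m_k+7}$. Each such mode belongs to $\V_1$, because $m_2=\sqrt{37}-3>3$. In particular \eqref{mode2}, which says $w_{\pm2}=0$, fails for some $V\in\V_1$.

Let $V\in\V_2$, with $LW=F=-\frac12\nabla V^T\nabla V$. By \eqref{obs}, the angular mean of $\pl_rW\cdot e_3$ is $O_0[F]/(8r^7)$, where
$$O_0[F]=\frac1{4\pi}\int_0^{2\pi}\Big(\pl_r\big(r^{-1}|\pl_\theta V|^2\big)-|\pl_rV|^2\Big)d\theta.$$
By Parseval's identity, different values of $|k|$ do not interact. The trivial part $c_1\times X+c_2$ contributes $O(r^7)$, as we see from \eqref{obs} applied to $\frac12c_1\times(c_1\times X)$. Since $w_k$ is bounded and $m_k\ge|k|$,
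$$O_0[F]=\big((8m_2-4-m_2^2)|w_2|^2+o(1)\big)r^{2m_2-2}\quad\text{as }r\to0.$$
Here $8m_2-4-m_2^2>0$. The function $r^{2m_2-9}$ is not integrable on the disc, so $w_2=0$. This proves \eqref{mode2}.

{\bf 2.} Compactness and the lower bound $I_b$ follow from Theorem \ref{tlow}. For the upper bound we may assume that $V$ has finite degree. Take $z=\tilde f+\phi$ from Lemma \ref{ldarb}, with $w=V\cdot e_3$ on $\pl\Om$. The flat metric
$$\tilde g-dz^2=I-2\sym(\nabla\tilde f\otimes\nabla\phi)-\nabla\phi\otimes\nabla\phi$$
is $I+O(\ve)$ uniformly. Its Christoffel symbols $\bar\Gamma$ are uniformly bounded and satisfy $|\bar\Gamma|\le C\ve r^{\tau-1}$. Moreover $\bar\Gamma/\ve$ is precompact in $L^2$.

The map $\Psi$ satisfies $\pl_{ij}\Psi=\bar\Gamma^k_{ij}\pl_k\Psi$. Integration along radii shows that $\nabla\Psi$ has oscillation $O(\ve)$. Normalize $\Psi$ by an isometry of the plane, so that $\int(\Psi-x)=0$ and $\int\nabla\Psi$ is symmetric and positive. Then $\nabla\Psi=I+O(\ve)$.

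Set $U_h=\ve^{-1}((\Psi,z)-X)$. Note that $\tilde f-|x|^8=O(\ve^2h^2)$ in $C^2$. So $U_h$ is bounded in $C^1$ and precompact in $W^{2,2}$, and $\ve U_h$ is bounded in $C^2$. Also
$$e_h(U_h)=\frac{\tilde g-g}{2\ve h}\to0\quad\text{uniformly}.$$
Every limit of $U_h$ belongs to $\V_1$, and its vertical component has boundary values $w$. By Step 1, it differs from $V$ by an infinitesimal motion of the horizontal plane. This motion is fixed by our normalization. After composing $\Psi$ with suitable plane motions, we therefore have $U_h\to V$ in $W^{2,2}$. Theorem \ref{tup} gives a recovery sequence with limit energy $I_b(V)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t4}.}
Take $\mathcal W=\dist^2(\cdot,\SO)$. The bound $C_h(\beta)\le Ch^{-2}$ is \eqref{rig}.

Let $\beta<\beta_*$, and choose $u_h$ almost attaining the supremum. By Theorem \ref{t1}$(iii)$, the limit $V$ in Theorem \ref{tlow} is trivial, so $A_0$ is constant. With $R=\exp(\ve A_0)$ we obtain $h^{-1}\|\nabla u_h-R\|_{L^2(S_h)}^2=o(\ve^2)$. This applies to every subsequence. Since $\ve^2=h^{\beta-2}$, we get $C_h(\beta)=o(h^{-2})$.

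Let $\beta\ge\beta_*$. Choose a nontrivial $V\in\V_1$ with $I_\beta(V)<1$, and take its recovery sequence. Then $A_0$ is not constant. By Theorem \ref{tlow}$(i)$, $h^{-1}\min_R\|\nabla u_h-R\|_{L^2(S_h)}^2\ge c\ve^2$ for small $h$. Hence $C_h(\beta)\ge ch^{-2}$. \hfill$\Box$

\end{document}
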